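\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\numberwithin{equation}{section}
\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara}\ }
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\overline N}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\title{Stable Cochain Level Adem Relations at All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brumfiel, Medina-Mardones and Morgan expressed the mod 2 Adem relations as coboundaries of explicit cochains. They left open the case of odd primes, and asked for formulae that commute with cochain suspension. We settle both problems with one construction. For every prime $p$ and every Adem relation in its usual form, we give an explicit cochain that bounds the relation and commutes strictly with suspension. For a fixed relation the formula is computable in time polynomial in the degree of the cocycle. We deduce stable coboundary formulae for all relations in the Steenrod algebra, and explicit simplicial $\Omega$-spectra for three-stage Postnikov towers, including the 2-type of the sphere spectrum.
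\end{abstract}

\section{Introduction}

Our aim is to exhibit each Adem relation, at each prime, as the coboundary of an explicit cochain that commutes with suspension. Three constructions go into this. The first writes a cochain operation on a simplex as a product of matrices, one for each vertex, so that suspension only appends a factor. The second is a chain homotopy between two such products, obtained by splitting one vertex at a time. The third is a comparison map between two resolutions for $\ZZ/p\times\ZZ/p$ that commutes strictly with Euler classes.

The motivation comes from Postnikov towers. To write a three-stage tower as a simplicial set, one needs a cochain that bounds a relation among Steenrod operations. To assemble such towers into a spectrum, one needs these cochains to agree under suspension. Already for $Sq^2Sq^2+Sq^3Sq^1$, passing from one degree to the next was the problem that led to \cite{BMM}.

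We first recall the background, then state the results and outline the argument.

\subsection{Steenrod Operations}

\para Fix a prime $p$ and put $\FF=\FF_p$. Let $N^*(X)$ be the normalized cochains of a simplicial set $X$ with coefficients in $\FF$, graded positively. Let $X*\infty$ be the cone, with the new vertex last. The \emph{suspension} of $\alpha\in N^n(X)$ is the cochain $\Sigma\alpha\in N^{n+1}(X*\infty)$ that vanishes on $X$ and satisfies $\Sigma\alpha(u*\infty)=\alpha(u)$. It commutes with $d$. Consider a natural operation $F$, defined on cocycles or cochains of all degrees $n\geq0$, with $F(0)=0$. We call $F$ \emph{stable} if
\[F(\Sigma\alpha)=\Sigma F(\alpha)\]
as cochains. The same definition applies to operations of several variables.

\para Steenrod's Squares $Sq^i\alpha=\alpha\smallsmile_{n-i}\alpha$ \cite{St} are stable in this sense, as observed by Brumfiel and Morgan; see \cite[\S2.1.4]{BMM}. For odd $p$, cochain formulae for the reduced powers were given by Kaufmann and Medina-Mardones \cite{KM}, using the surjection operad of McClure--Smith \cite{MS} and Berger--Fresse \cite{BF}. Cantero-Mor\'an and Medina-Mardones gave other formulae and studied their behavior under suspension \cite{CM2}. They also proved the odd-primary Cartan formula at the cochain level \cite{CM1}.

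In Section 2 we fix stable cocycle operations $P^i$ and $\beta P^i$ of the same general kind. As in \cite{May}, the symbol $\beta P^i$ denotes a single operation. For $p=2$ we use only $P^i$, and it is exactly Steenrod's $Sq^i$.

\subsection{Adem Relations}

\para Kristensen \cite{Kr} used cochains that bound relations to construct secondary operations. Gonz\'alez-D\'iaz and Real \cite{GR} gave a procedure for the cochains behind Adem's secondary operations. The closest earlier result is the theorem of Brumfiel, Medina-Mardones and Morgan \cite[\S0.2.5]{BMM}, which gives explicit coboundaries for a family of mod 2 relations in each degree. The usual Adem relations follow from these by desuspending from a large degree.

That paper leaves two problems. One is the extension to odd primes \cite[\S0.2.1]{BMM}. Brumfiel and Morgan \cite{BM} announce a treatment of this in a separate Part IV of their project, which we have not seen. The other is to find coboundary formulae compatible with suspension, and with them simplicial three-stage Postnikov spectra \cite[\S5.3.2]{BMM}.

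\para For $a,b\geq0$ and $\epsilon\in\{0,1\}$, the Adem relations are
\begin{equation}\label{A1}
\beta^\epsilon P^aP^b-\sum_{j\geq0}(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj}\beta^\epsilon P^{a+b-j}P^j
\end{equation}
for $a<pb$, and
\begin{multline}\label{A2}
\beta^\epsilon P^a\beta P^b-(1-\epsilon)\sum_{j\geq0}(-1)^{a+j}\binom{(p-1)(b-j)}{a-pj}\beta P^{a+b-j}P^j\\
+\sum_{j\geq0}(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj-1}\beta^\epsilon P^{a+b-j}\beta P^j
\end{multline}
for $a\leq pb$. When $p=2$, only \eqref{A1} with $\epsilon=0$ occurs. We read each expression as a sum of composites of cocycle operations.

\begin{thm}\label{main}
Let $p$ be any prime and let $\cR$ be any of these relations. The natural operation $\Gamma_\cR$ defined by \eqref{Y} and \eqref{Gamma} has the following properties, for every cocycle $\alpha$ of every degree $n\geq0$.
\begin{enumerate}
\item[(i)] $d\,\Gamma_\cR(\alpha)=\cR(\alpha)$.
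\item[(ii)] $\Gamma_\cR(\Sigma\alpha)=\Sigma\,\Gamma_\cR(\alpha)$.
\item[(iii)] The value of $\Gamma_\cR(\alpha)$ on a simplex $u$ is a sum
\[\sum\lambda(I_1,\dots,I_{p^2})\,\alpha(u_{I_1})\cdots\alpha(u_{I_{p^2}})\]
over tuples of $n$-faces. For fixed $p$, each coefficient is computable in time polynomial in $n+a+b$. For fixed $\cR$, the whole formula is computable in time polynomial in $n$.
\end{enumerate}
\end{thm}

For comparison with (iii), the formula of \cite{BMM} for a relation in its usual form starts from a shuffle product with exponentially many simplices in $n$.

\para Here is the outline. Put $V=\ZZ/p\times\ZZ/p$. Applying the total reduced power twice gives a cocycle $S(\alpha)$ with coefficients in $H^*(BV)[e^{-1}]$, where $e$ is an Euler class. Let $\gamma$ interchange the two factors of $V$. We construct a stable cochain $Y(\alpha)$ with
\[d(\gamma Y-Y)=S-\gamma S .\]
The main term of $Y$ is a sum of matrix products, with one split vertex in each. The cochains $\Gamma_\cR$ are coefficients of $\gamma Y-Y$. For $p=2$ every ingredient is listed in closed form in Subsection \ref{two}.

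\para Several of the ideas are borrowed. The use of the symmetry $\gamma$ is Adem's \cite{Ad}, and the generating series are those of Bullett--Macdonald \cite{BuM} and Steiner \cite{Ste}. The basic matrix product is a rewriting of the interval cut operations of \cite{MS,BF}. The join algebra of the augmented simplex is exploited in \cite{CM2}. Homotopies made from joins come from \cite{BMM}, although we apply the join at a single vertex. Recursions with a preferred contraction are the theme of \cite{BM}.

\subsection{Further Relations and Postnikov Towers}

\para Stability extends from the Adem relations to all their consequences.

\begin{thm}\label{all}
Let $\cR$ be a homogeneous linear combination of composites of the $P^i$ and $\beta P^i$ that is zero in the Steenrod algebra. Reducing $\cR$ to admissible form yields an explicit stable operation $\Gamma_\cR$ with $d\,\Gamma_\cR(\alpha)=\cR(\alpha)$ for all cocycles $\alpha$.
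\end{thm}

\begin{thm}\label{post}
Let $E$ be a connective spectrum whose homotopy groups are finite dimensional $\FF_p$-vector spaces in degrees $0<r_1<r_2$ and zero otherwise, or let $E$ be the 2-type of the sphere spectrum. Then $E$ is represented by Kan complexes $E_n$, $n\geq0$, whose simplices are the triples of cochains $(\alpha,w,z)$ on standard simplices satisfying explicit equations
\[d\alpha=0,\qquad dw=k_1(\alpha),\qquad dz=k_2(\alpha,w).\]
Cochain suspension is an isomorphism of simplicial sets $E_n\cong\Omega E_{n+1}$.
\end{thm}

\para The bare existence of a stable $\Gamma_\cR$ follows from an inverse limit argument on cochains of Eilenberg--MacLane spaces; compare the stable operads of Gill \cite{Gi}. The content of the theorems is the formula. At odd primes, one auxiliary map in it is given by a recursion on degree rather than by a table. We make no uniqueness claim, since any stable primary operation can be added to $\Gamma_\cR$. We also do not treat relations among relations, which longer towers would require.

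\section{Products over the Vertices of a Simplex}

In this section we build cochain operations, and homotopies between them, from data attached to a single vertex.

\subsection{Vertex Rules}

\para Tensor products obey the Koszul sign rule. On cochains we use $d\alpha=\alpha\circ\partial$. Cup products and tensor products of cochains are evaluated on chains without signs. We regrade cochains by the number of vertices:
\[\bN^q(X)=N^{q-1}(X),\qquad q\geq1 .\]
Thus a cocycle of degree $n$ has degree $q=n+1$ in $\bN$.

For a finite set $T$, let $\Lambda_T$ be the exterior algebra on generators $\theta_i$, $i\in T$, of degree 1. Make it a complex by letting $d$ be left multiplication by $\sum\theta_i$. Write $\varepsilon(\omega)$ for the constant term of $\omega$, and $\theta_A$ for the ordered product of the generators in $A\subset T$. If $\Lambda$ is the case of one generator $\theta$, then $\Lambda_T=\Lambda^{\otimes T}$ as complexes.

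Put $[N]=\{0,\dots,N\}$. An $N$-simplex $u$ of $X$ gives a chain map
\[u^*\colon\bN(X)\to\Lambda_{[N]},\qquad u^*\alpha=\sum_I\alpha(u_I)\theta_I .\]
We identify $\Lambda_{[N]}^{\otimes T}=\Lambda_{[N]\times T}=\Lambda_T^{\otimes[N]}$. Under this identification a family of faces $(I_i)_{i\in T}$ corresponds, up to sign, to $\theta_{A_0}\otimes\dots\otimes\theta_{A_N}$, where $A_v=\{i: v\in I_i\}$.

\para Let $M$ be a nonnegatively graded complex of finite type with a chosen cocycle $1\in M^0$. A \emph{vertex rule} for $T$ on $M$ is a linear map $c\colon\Lambda_T\to\End(M)$ of degree $-1$ such that
\begin{gather}
c(1)=0,\qquad [d,c(\omega)]=c(d\omega)-\varepsilon(\omega)\id,\label{R1}\\
c_Ac_B=0\quad\text{if }A\cap B=\emptyset.\label{R2}
\end{gather}
Here $c_A=c(\theta_A)$. Condition \eqref{R1} says that
\[\hat c(\omega)=\varepsilon(\omega)\id\otimes1+c(\omega)\otimes\theta\]
is a chain map $\Lambda_T\to\End(M)\otimes\Lambda$ of degree 0. Write $\hat c_v$ for this map with $\theta=\theta_v$. For $\omega=\omega_0\otimes\dots\otimes\omega_N$ put
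\begin{equation}\label{Theta}
\Pi(\omega)=\hat c_0(\omega_0)\cdots\hat c_N(\omega_N),\qquad
\Theta(\omega)=\Pi(\omega)\cdot1\in M\otimes\Lambda_{[N]} .
\end{equation}
These are chain maps, since each is $\hat c^{\otimes[N]}$ followed by composition of operators.

\para\label{basic} Let $ET$ be the simplicial set whose simplices are all finite nonempty sequences in $T$. Define $c(\theta_{i_0}\cdots\theta_{i_k})\in N^k(ET)$ to be the sign of the permutation on each reordering of $(i_0,\dots,i_k)$, and zero on other simplices. This is the transpose of the chain map from ordered to oriented chains of the simplex on $T$, so \eqref{R1} holds. The two faces in a cup product share a vertex, so \eqref{R2} holds. Hence every left dg module over $N^*(ET)$ carries a vertex rule. The map $c$ commutes with all permutations of $T$.

\subsection{Splitting a Vertex}

\para Let $c$ and $c'$ be rules for $T$ on $M$ and $M'$, with products $\Theta$ and $\Theta'$. Let $f\colon M'\to M$ be a chain map with $f(1)=1$. Write $\Delta\omega=\sum\omega'\otimes\omega''$ for the coproduct of $\Lambda_T$ in which the $\theta_i$ are primitive, and put
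\[\eta(\omega)=\sum(-1)^{|\omega'|}\,c(\omega')\,f\,c'(\omega'').\]
Thus $\eta(\theta_A)$ is a signed sum of the $c_Bfc'_{B'}$ over the splittings $A=B\sqcup B'$ into nonempty sets. Define
\begin{multline}\label{J}
J(\omega)=\sum_{v=0}^N(-1)^{|\omega_0|+\dots+|\omega_{v-1}|}\,
\hat c_0(\omega_0)\cdots\hat c_{v-1}(\omega_{v-1})\\
\cdot\big(\eta(\omega_v)\otimes\theta_v\big)\,
\hat c'_{v+1}(\omega_{v+1})\cdots\hat c'_N(\omega_N)\cdot1 .
\end{multline}

\begin{lem}\label{wall}
We have $[d,\eta(\omega)]+\eta(d\omega)=c(\omega)f-fc'(\omega)$, and
\[dJ+Jd=\Theta-f\Theta'.\]
\end{lem}

\begin{proof}
By \eqref{R1},
\[[d,\eta(\omega)]=\sum(-1)^{|\omega'|}c(d\omega')fc'(\omega'')-\sum c(\omega')fc'(d\omega'')+c(\omega)f-fc'(\omega).\]
Since $\Delta(d\omega)=\sum d\omega'\otimes\omega''+(-1)^{|\omega'|}\omega'\otimes d\omega''$, the two sums together are $-\eta(d\omega)$. This proves the first identity. It says that $\hat\eta=\eta\otimes\theta$ satisfies $d\hat\eta+\hat\eta d=\hat cf-f\hat c'$.

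Now $J$ is the sum of the maps $\hat c^{\otimes v}\otimes\hat\eta\otimes\hat c'^{\otimes(N-v)}$, followed by composition and evaluation at 1. So $dJ+Jd$ telescopes to $\Theta-f\Theta'$.
\end{proof}

\para Given cochains $\alpha_i$, $i\in T$, evaluate $\Theta$ or $J$ on $\bigotimes u^*\alpha_i$ and take the coefficient of $\theta_{[N]}$. We regard the result as the value of a cochain on $u$.

\begin{lem}\label{nat}
This defines natural maps $\Theta,J\colon\bN(X)^{\otimes T}\to M\otimes\bN(X)$. The first is a chain map, and $dJ+Jd=\Theta-f\Theta'$.
\end{lem}

\begin{proof}
Restriction to the face opposite $v$ sets $\theta_v=0$, and this turns $\hat c_v$ and $\hat c'_v$ into $\varepsilon$ and $\hat\eta$ into 0. So the formulae commute with face maps, and the identities pass from $\Lambda_{[N]}$ to $X$.

It remains to see that the values on a degenerate simplex $u=s_vu'$ vanish. Faces of $u$ containing both $v$ and $v+1$ are degenerate, so only families with $A_v\cap A_{v+1}=\emptyset$ occur. Every term then contains two adjacent factors of the same rule with disjoint subscripts. This remains true when $v$ or $v+1$ is the split vertex. The term vanishes by \eqref{R2}.
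\end{proof}

In \eqref{Theta} we may replace 1 by any cocycle of $M$, with the same proof. If a group acts compatibly on all the data, the operations are equivariant.

\para Let $r=|T|$, and let $\omega$ correspond to $(u^*\alpha)^{\otimes T}$, where $\alpha\in\bN^q(X)$. On $u*\infty$ the cochain $\Sigma\alpha$ is $(u^*\alpha)\theta_{N+1}$. Moving the $r$ new generators to the right shows that
\begin{equation}\label{susp}
(\Sigma\alpha)^{\otimes T}\quad\text{corresponds to}\quad(-1)^{q\binom r2}\,\omega\otimes\theta_T .
\end{equation}
We will also use the cone $\Delta^0*X$ with the new vertex first, and write $\theta\alpha$ for the corresponding suspension. Then $(\theta\alpha)^{\otimes T}$ corresponds to $(-1)^{q\binom r2}\theta_T\otimes\omega$.

\section{Reduced Powers}

We now apply Section 1 to the periodic resolution of $C=\ZZ/p$. For odd $p$ put $m=(p-1)/2$. For $p=2$, throughout the paper, omit all signs and all terms involving $\sigma,\tau,\xi,\zeta$, and read $m!\,t^m$ as $t$.

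\subsection{The Periodic Resolution}

\para Let $\rho$ be translation by 1 on $C$. As in \cite{KM,BM}, consider the chains
\[w_{2k}=\sum(0,g_1,g_1+1,\dots,g_k,g_k+1),\qquad
w_{2k+1}=\sum(0,1,g_1,g_1+1,\dots,g_k,g_k+1)\]
in $N_*(EC)$, summed over all $g_i\in C$. They satisfy
\[\partial w_{2k+1}=(\rho-1)w_{2k},\qquad\partial w_{2k+2}=(1+\rho+\dots+\rho^{p-1})w_{2k+1},\]
because each is the cone from 0 on the stated boundary. Their translates span the periodic free resolution $W$. A contraction of $W$ is given, for $0\leq g<p$, by
\begin{equation}\label{h}
h(\rho^gw_{2k})=\sum_{0\leq i<g}\rho^iw_{2k+1},\qquad
h(\rho^gw_{2k+1})=\begin{cases}w_{2k+2}&g=p-1,\\0&g<p-1.\end{cases}
\end{equation}
It satisfies $\partial h+h\partial=1-\pi$, where $\pi$ is the augmentation followed by $1\mapsto w_0$.

\para From now on $M$ is the dual of $W$. Cut the sequences in $w_j$ at any position and sum over the later variables. The back faces add up to a translate of some $w_i$. So the cochains vanishing on $W$ form a left ideal, and $M$ is a left dg module over $N^*(EC)$. It therefore carries the equivariant rule $c$ of \S\ref{basic}.

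The invariants $R=M^C$ have zero differential, so $R=H^*(BC)$. An invariant cocycle of $N^*(EC)$ acts on $R$ by the cup product. For odd $p$, the ring $R$ has basis $t^k,\tau t^k$ dual to $w_{2k},w_{2k+1}$, and $\beta\tau=t$. Represent $t$ by an invariant cocycle on $EC$. Summing over $g_k$ gives
\[(zt)(\rho^gw_j)=z(\rho^gw_{j-2}).\]
So right multiplication by $t$ is a shift operator on $M$. It commutes with $d$, with $C$, and with the rule $c$. For $p=2$ we have $M=N^*(EC)$ and $R=\FF[t]$, and $t$ shifts by one degree.

Finally,
\begin{equation}\label{e0}
c_C\cdot1=m!\,t^m .
\end{equation}
Indeed, for odd $p$ the terms of $w_{p-1}$ that list $C$ come from the $m!$ orderings of the pairs $(1,2),\dots,(p-2,p-1)$, and all are even permutations.

\subsection{The Cocycle Operations}

\para Put
\[\nu_q(t)=(-1)^{m\binom q2}(m!\,t^m)^q,\qquad\zeta=\tau/t .\]
Note that $\nu_{k+l}=(-1)^{mkl}\nu_k\nu_l$. For a cocycle $\alpha\in\bN^q(X)$, the tensor $\alpha^{\otimes p}$ is invariant, so $\Theta(\alpha^{\otimes p})$ is a cocycle of $R\otimes\bN(X)$. Define cocycles $Q_k\alpha$ of degree $q+k$ by
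\begin{equation}\label{P}
\Theta(\alpha^{\otimes p})=\nu_q(t)\,\bP_t(\alpha),\qquad
\bP_t(\alpha)=\sum_{l\geq0}t^{-l}\big(Q_{2l}\alpha-\zeta\,Q_{2l+1}\alpha\big).
\end{equation}
There are no terms of lower degree, because $\alpha$ restricts to zero on simplices with fewer than $q$ vertices. Set
\[P^i=(-1)^iQ_{2i(p-1)},\qquad\beta P^i=(-1)^iQ_{2i(p-1)+1}.\]
For $p=2$ write instead $\bP_t(\alpha)=\sum t^{-i}P^i\alpha$.

In that case the value of $\Theta(\alpha\otimes\alpha')$ on $w_{i+1}=(0,1,0,\dots)$ is a sum over choices of $i+1$ distinct vertices with $A_v=C$. The resulting intervals go alternately to $\alpha$ and $\alpha'$. This is Steenrod's $\alpha\smallsmile_i\alpha'$, so $P^i=Sq^i$ on cocycles.

\begin{lem}\label{prim}
Each $Q_k$ is stable and satisfies
\[Q_k(\theta\alpha)=(-1)^k\theta\,Q_k\alpha,\qquad Q_k(\lambda\alpha)=\lambda Q_k\alpha\quad(\lambda\in\FF).\]
Also $Q_0\alpha=\alpha$. For $p=2$ the same holds for the $Sq^k$.
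\end{lem}

\begin{proof}
By \eqref{susp} and \eqref{e0},
\[\Theta((\Sigma\alpha)^{\otimes p})=(-1)^{mq}\,m!\,t^m\,\Sigma\Theta(\alpha^{\otimes p}).\]
The scalar is $\nu_{q+1}/\nu_q$, which proves stability. For $\theta\alpha$ the new factor $c_C\otimes\theta$ is on the left, and $c_C$ acts on $R$ as $m!\,t^m$. The sign $(-1)^k$ comes from moving $\theta$ past $\zeta$. Homogeneity follows from $\lambda^p=\lambda$. On a simplex with $q$ vertices the only term has all $A_v=C$, and it equals $\nu_q(t)\alpha(u)^p$.
\end{proof}

\para We use the following classical fact \cite[Ch.~VII]{SE}, \cite{May}. For a pair $(B,B')$ and $z\in H^q(B,B')$, apply the transpose of a natural equivariant diagonal $W\otimes N_*(B)\to N_*(B)^{\otimes p}$ to $z^{\otimes p}$. The resulting class in $R\otimes H^*(B,B')$ is
\begin{equation}\label{class}
P(z)=\lambda_q\,t^{mq}\sum_i(-1)^it^{-i(p-1)}\big(P^iz-\zeta\,\beta P^iz\big).
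\end{equation}
Here $P^i$ and $\beta$ are the usual cohomology operations, $P^0=1$, and the unit $\lambda_q$ depends only on $q$. For $p=2$ the formula is $P(z)=\sum t^{q-i}Sq^iz$.

\begin{lem}\label{ident}
The cocycle operations $P^i$ and $\beta P^i$ represent the cohomology operations of the same names, and $\lambda_qt^{mq}=\nu_q(t)$.
\end{lem}

\begin{proof}
We have $\Lambda_{[N]}=N^*(\Delta^N*\infty,\Delta^N)$ for $N\geq-1$. Both $\Theta$ and a classical diagonal for this pair give equivariant chain maps $\Lambda_{[N]}^{\otimes p}\to M\otimes\Lambda_{[N]}$, natural for face inclusions. They agree for $N=-1$. Since $W$ is free and $\Lambda_{[N]}$ is acyclic for $N\geq0$, acyclic models gives a natural equivariant homotopy between them. Hence $\Theta(\alpha^{\otimes p})$ represents $P([\Sigma\alpha])$ in $R\otimes H^*(X*\infty,X)$. Now compare \eqref{P} with \eqref{class}, using $Q_0\alpha=\alpha$ and the fact that the cohomology operations commute with $\Sigma$. For $q=0$ both constants are 1.
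\end{proof}

\section{The Chain Map $f$}

We describe two rules for the set $V=C\times C$. One is symmetric in the two factors, and the other computes composites of reduced powers. We then construct the map that connects them.

\subsection{Two Rules}

\para Let $\rho_1,\rho_2$ be the translations of $V$ in its two coordinates, and let $\gamma(i,j)=(j,i)$. Order $V$ lexicographically. Put $M_V=M\otimes M$. Its invariants are $R_V=R\otimes R=H^*(BV)$, with zero differential. Write $s,\sigma$ for the generators of the first factor and $t,\tau$ for those of the second. The map $\gamma$ acts on $M_V$ by switching factors. Put
\[e=(m!)^2(st^p-s^pt)^m,\qquad\widehat R_V=R_V[e^{-1}],\]
with $e=st^2+s^2t$ when $p=2$. Then $\gamma e=(-1)^me$. In $\widehat R_V$ set
\begin{equation}\label{vars}
x=s^{1-p},\quad y=t^{1-p},\quad\xi=\sigma/s,\quad
\tilde t=t(1-x/y),\quad\tilde\zeta=\frac{y}{y-x}(\zeta-\xi).
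\end{equation}
Let $z\mapsto\tilde z$ be the ring map $R[t^{-1}]\to\widehat R_V$ with $t\mapsto\tilde t$ and $\zeta\mapsto\tilde\zeta$. It sends $\tau$ to $\tau-\xi t$. Recall that $\sum_iP^i$ sends $t^k$ to $(t+t^p)^k$ and $\tau t^k$ to $\tau(t+t^p)^k$. So \eqref{class} and Lemma \ref{ident} give
\begin{equation}\label{Pz}
P(z)=\nu_{|z|}(s)\,\tilde z\qquad\text{for homogeneous }z\in H^*(BC).
\end{equation}

\para The transpose of the Eilenberg--Zilber map,
\[N^*(EV)=N^*(EC\times EC)\longrightarrow N^*(EC)\otimes N^*(EC),\]
is a map of dg algebras \cite[\S17]{EM}, and it commutes with $V$ and $\gamma$. So \S\ref{basic} gives a rule $c^V$ on $M_V$ that is equivariant for both and commutes with the shifts $s,t$. Concretely, the value of $c^V_A$ on a pair of sequences is the signed number of shuffle paths whose vertices list $A$. Write $\Pi^V,\Theta^V$ for its products.

The permutation $\gamma$ of $V$ has sign $(-1)^m$, so it multiplies $\alpha^{\otimes V}$ by $(-1)^{mq}$. Therefore
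\begin{equation}\label{sym}
e^{-q}\,\Theta^V(\alpha^{\otimes V})\in\widehat R_V\otimes\bN(X)\quad\text{is fixed by }\gamma .
\end{equation}

\para Put $M'=M^{\otimes p}\otimes M$. Let $\rho_1$ permute the first $p$ factors cyclically and act by $\rho$ on the last. Let $\rho_2$ act by $\rho$ on each of the first $p$. The composite
\[\Lambda_V=\Lambda_C^{\otimes C}\xrightarrow{\ \hat c^{\otimes p}\ }\End(M)^{\otimes p}\otimes\Lambda_C
\xrightarrow{\ 1\otimes\hat c\ }\End(M')\otimes\Lambda\]
is an equivariant chain map of the form $\hat c'$. For $A\subset V$ put $A^i=\{j:(i,j)\in A\}$ and $\bar A=\{i:A^i\neq\emptyset\}$. Then, with the Koszul sign,
\begin{equation}\label{cprime}
c'_A=\pm\,c_{A^0}\otimes\dots\otimes c_{A^{p-1}}\otimes c_{\bar A},
\end{equation}
where the factor of an empty $A^i$ is the identity. If $A$ and $B$ are disjoint, then either $\bar A,\bar B$ are disjoint, or some $A^i,B^i$ are nonempty and disjoint. So \eqref{R2} holds, and $c'$ is a rule.

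Operators are composed separately in each tensor factor of $M'$. Hence the product of $c'$ is $\Theta'=(1\otimes\Theta)\circ\Theta^{\otimes p}$, and
\begin{equation}\label{comp}
\Theta'(\alpha^{\otimes V})=(1\otimes\Theta)\big(\Theta(\alpha^{\otimes p})^{\otimes p}\big)
\in(R^{\otimes p}\otimes M)^{\rho_1}\otimes\bN(X).
\end{equation}
Let $e'$ be the operator that multiplies each of the $p+1$ factors of $M'$ by $m!\,t^m$. It commutes with $d$, $V$ and $c'$. By \eqref{e0}, $c'_V\cdot1=1\cdot e'$.

\subsection{Construction of $f$}

\begin{lem}\label{restr}
Every $V$-equivariant chain map $f\colon M'\to M_V$ with $f(1)=1$ satisfies
\[f(z^{\otimes p}\otimes z')=\nu_{|z|}(s)\,\tilde z\,z'\]
for monomials $z,z'\in R$, where $z'$ on the right is written in $s,\sigma$. In particular $f(1\cdot e')=e$.
\end{lem}

\begin{proof}
Both complexes resolve $\FF$, and $M_V$ is injective over $\FF[V]$ in each degree. So any two such maps are equivariantly homotopic. As $R_V$ has zero differential, they agree on invariant cocycles. We may thus compute with the following map. Lift $M$ equivariantly to $N^*(EC)$, and apply the transposed Steenrod diagonal of the space $EC$ to the first $p$ factors. Project to $M_V$, and multiply by the last factor using an equivariant product. This sends $z^{\otimes p}\otimes z'$ to $P(z)z'$, and \eqref{Pz} applies. The last assertion follows from $P(t)=t^p-s^{p-1}t$.
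\end{proof}

\begin{lem}\label{f}
There is an explicit $V$-equivariant chain map $f\colon M'\to M_V$ with
\[f(1)=1,\qquad f(ze')=f(z)e\quad\text{for all }z\in M'.\]
\end{lem}

\begin{proof}
The complex $W^{\otimes(p+1)}$ has the contraction $h'=\sum_{l=0}^p\pi^{\otimes l}\otimes h\otimes1^{\otimes(p-l)}$. Define an equivariant chain map $\varphi_0\colon W\otimes W\to W^{\otimes(p+1)}$ on the free generators $w=w_i\otimes w_j$ by
\[\varphi_0(w_0\otimes w_0)=w_0^{\otimes(p+1)},\qquad\varphi_0(w)=h'\varphi_0(\partial w).\]
Let $f_0$ be its transpose. The chain map $\Psi=e'^*\varphi_0-\varphi_0e^*$ lowers degree by $p^2-1$. Its composite with the augmentation is zero, because $f_0(1\cdot e')=e$ by Lemma \ref{restr}. Put $\varphi_1=0$ in degrees below $p^2-1$. In the other degrees define it equivariantly by
\[\varphi_1(w)=h'(\Psi w-\varphi_1\partial w).\]
By induction, the argument of $h'$ is a cycle of augmentation zero. Hence $\partial\varphi_1+\varphi_1\partial=\Psi$. The transpose $f_1$ satisfies $df_1+f_1d=f_0e'-ef_0$.

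Let $\delta$ be division by $e'$, taken to be zero on basis elements that are not divisible by $e'$. It is equivariant, it lowers degree, and $\delta e'=1$. Put
\[g=\sum_{l\geq0}e^lf_1\delta^{l+1},\qquad f=f_0-(dg+gd).\]
The sum is finite on each element, and $ge'-eg=f_1$. Therefore
\[fe'-ef=(f_0e'-ef_0)-(df_1+f_1d)=0 .\]
Finally $g(1)=0$, so $f(1)=1$.
\end{proof}

Any $f$ with these properties will serve below. It extends to a map $M'[e'^{-1}]\to M_V[e^{-1}]$.

\section{The Coboundary Formula}

In this section we construct the stable cochain $Y$, make it fully explicit for $p=2$, and collect the proof of Theorem \ref{main}. Throughout, $\alpha\in\bN^q(X)$ is a cocycle.

\subsection{Three Terms}

\para Apply \eqref{J} to $c^V$, $c'$ and $f$, and write $J(\alpha)=J(\alpha^{\otimes V})$. By equivariance $J(\alpha)\in R_V\otimes\bN(X)$. By Lemma \ref{nat},
\begin{equation}\label{dJ}
dJ(\alpha)=\Theta^V(\alpha^{\otimes V})-f\Theta'(\alpha^{\otimes V}).
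\end{equation}
Define the iterated total power
\begin{equation}\label{S}
S(\alpha)=\sum_{l\geq0}\tilde t^{\,-l}\big(\bP_s(Q_{2l}\alpha)-\tilde\zeta\,\bP_s(Q_{2l+1}\alpha)\big),
\end{equation}
where $\bP_s$ is \eqref{P} in the variables $s,\xi$. For $p=2$ it is $\sum\tilde t^{\,-l}\bP_s(Sq^l\alpha)$.

\para The second term removes the cross terms from \eqref{comp}. Put $\widehat M=M[t^{-1}]$ and $\widehat R=R[t^{-1}]$. Formula \eqref{h} extends periodically to all degrees. Its transpose, still called $h$, satisfies $dh+hd=1$ on $\widehat M$ and commutes with $t$.

Call a tensor of monomials $z=z_0\otimes\dots\otimes z_{p-1}\in\widehat R^{\otimes p}$ \emph{diagonal} if its factors are equal. Up to sign, $\rho_1$ permutes the other tensors freely. From each orbit choose the $z$ whose sequence of degrees is lexicographically least, and put
\[\bar h\big(\rho_1^g(z\otimes z')\big)=(-1)^{|z|}\rho_1^g(z\otimes hz'),\qquad z'\in\widehat M .\]
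Put $\bar h=0$ on the diagonal summands. Then $\bar h$ is equivariant, and $d\bar h+\bar hd$ is the projection onto the nondiagonal summands. Raising all degrees equally preserves the chosen representatives, so $\bar h$ commutes with $e'$. Define
\[L(\alpha)=f\bar h\,\Theta'(\alpha^{\otimes V})\in\widehat R_V\otimes\bN(X).\]

\begin{lem}\label{diag}
$f\Theta'(\alpha^{\otimes V})=e^qS(\alpha)+dL(\alpha)$.
\end{lem}

\begin{proof}
Since $\Theta'(\alpha^{\otimes V})$ is a cocycle, $dL$ is the image under $f$ of its nondiagonal part. Write $\Theta(\alpha^{\otimes p})=\sum z\otimes\alpha_z$, summed over the monomials of $R$. By \eqref{comp}, the diagonal part is
\[\sum_z(-1)^{m|z||\alpha_z|}\,z^{\otimes p}\otimes\nu_{|\alpha_z|}(s)\,\bP_s(\alpha_z).\]
Apply Lemma \ref{restr}. Using $|z|+|\alpha_z|=pq$, the product rule for $\nu$, and $\bP_s(\lambda\alpha)=\lambda\bP_s(\alpha)$, we obtain
\[\nu_{pq}(s)\sum_z\tilde z\,\bP_s(\alpha_z)=\nu_{pq}(s)\,\nu_q(\tilde t)\,S(\alpha).\]
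For odd $p$ we have $\binom{pq}2=p^2\binom q2+q\binom p2$ and $s^p\tilde t=s^pt-st^p$. Hence
\[\nu_{pq}(s)\,\nu_q(\tilde t)=(-1)^{mq}(m!)^{2q}(s^p\tilde t)^{mq}=e^q .\]
For $p=2$ the product is $(s^2\tilde t)^q=e^q$.
\end{proof}

\para The third term accounts for splitting the suspension vertex. Put
\[\kappa=\eta(\theta_V)(1)\in R_V,\qquad
K(\alpha)=(-1)^q\,\Pi^V(\alpha^{\otimes V})\cdot\kappa\in R_V\otimes\bN(X).\]
The element $\kappa$ has degree $p^2-2$. It is invariant, hence a cocycle, and so $K(\alpha)$ is a cocycle. The first identity of Lemma \ref{wall}, taken at $\omega=\theta_V$ and applied to 1, gives $c^V_V\cdot1=f(1\cdot e')=e$. Thus the invariant cocycle $c^V_V$ acts on $R_V$ as multiplication by $e$.

\begin{lem}\label{three}
We have
\[J(\Sigma\alpha)=\Sigma\big(eJ(\alpha)+K(\alpha)\big),\qquad
K(\Sigma\alpha)=e\,\Sigma K(\alpha),\qquad
L(\Sigma\alpha)=e\,\Sigma L(\alpha).\]
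\end{lem}

\begin{proof}
All the cochains vanish on $X$, so we evaluate on $u*\infty$. For odd $p$ the number $\binom{p^2}2$ is even. So by \eqref{susp}, $(\Sigma\alpha)^{\otimes V}$ corresponds to $\omega\otimes\theta_V$, where $|\omega|=p^2q$.

Consider the terms of \eqref{J} whose split vertex lies in $u$. Their last factor is $c'_V\cdot1=1\cdot e'$. The operator $e'$ commutes with $c'$, passes through $f$ as $e$, and then commutes with $c^V$. These terms therefore give $e\,\Sigma J(\alpha)$. The term split at $\infty$ is
\[(-1)^q\,\Pi^V(\omega)(\kappa\otimes\theta_{N+1})=\Sigma K(\alpha).\]
This proves the first identity.

Next, $|\kappa|$ is odd when $p$ is odd, so
\[K(\Sigma\alpha)=(-1)^{q+1}\Pi^V(\omega)(c^V_V\otimes\theta_{N+1})\,\kappa
=(-1)^q\,\Pi^V(\omega)(e\kappa\otimes\theta_{N+1})=e\,\Sigma K(\alpha).\]
Finally, suspension multiplies $\Theta'(\alpha^{\otimes V})$ by $e'$, and $f\bar he'=ef\bar h$.
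\end{proof}

\begin{thm}\label{gen}
The cochain
\begin{equation}\label{Y}
Y(\alpha)=e^{-q}\big(J(\alpha)+L(\alpha)-q\,e^{-1}K(\alpha)\big)\in\widehat R_V\otimes\bN(X)
\end{equation}
satisfies $Y(\Sigma\alpha)=\Sigma Y(\alpha)$ and $d(\gamma Y-Y)=S-\gamma S$.
\end{thm}

\begin{proof}
By Lemma \ref{three},
\[Y(\Sigma\alpha)=e^{-q-1}\,\Sigma\big(eJ+K+eL-(q+1)K\big)=\Sigma Y(\alpha).\]
By \eqref{dJ} and Lemma \ref{diag}, $dY=e^{-q}\Theta^V(\alpha^{\otimes V})-S$. The first term is fixed by $\gamma$, by \eqref{sym}.
\end{proof}

\subsection{Closed Formulae for $p=2$}\label{two}

\para Let $\chi$ be the indicator of the vertex 1 of $EC$. The algebra $M$ is generated by $\chi$ and $t$, with
\[\chi^2=\chi,\qquad t\chi=(\chi+1)t,\qquad d\chi=t,\qquad\rho\chi=\chi+1 .\]
The rule is $c_{\{j\}}=\chi+j+1$ and $c_C=t$, and this gives $c'$ by \eqref{cprime}. Write $\psi,s$ for the generators of the first factor of $M_V$, and $\chi,t$ for those of the second. Counting shuffle paths gives
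\begin{align*}
c^V_{\{(i,j)\}}&=(\psi+i+1)(\chi+j+1),&c^V_{C\times\{j\}}&=(\chi+j+1)s,&c^V_{\{i\}\times C}&=(\psi+i+1)t,\\
c^V_{V\setminus\{(i,j)\}}&=(\psi+\chi+i+j)st,&c^V_V&=s^2t+st^2,
\end{align*}
and $c^V_A=0$ for the two diagonals $A$.

\para We can replace the recursion of Lemma \ref{f} by a table. Write $\chi_0,t_0$ and $\chi_1,t_1$ for the generators of the first two factors of $M'$. Define $D\colon M\otimes M\to M_V$ by
\[D(1)=1,\qquad D(\chi_0)=D(\chi_1)=D(\chi_0\chi_1)=\chi,\]
and, for $j\geq1$, by
\begin{align*}
D(t_0^j)&=t^j,&D(\chi_1t_0^j)&=(\chi+\psi+j+1)t^j,\\
D(\chi_0t_0^j)&=\chi t^j,&D(\chi_0\chi_1t_0^j)&=(\psi+j)\chi t^j .
\end{align*}
Extend it to the remaining monomials by
\[D\rho_1=\rho_1D,\qquad D(zt_0t_1)=(\rho_1Dz)(t^2+st),\]
where $\rho_1$ switches the factors of $M\otimes M$.

It suffices to check compatibility with $d$ and $\rho_2$ on the listed monomials. For $d$, the cases that are not immediate are
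\begin{align*}
Dd(\chi_0\chi_1)&=(1+\rho_1)(\chi+\psi)t=t,\\
Dd(\chi_1t_0^j)&=t^{j+1}+st^j,\\
Dd(\chi_0\chi_1t_0^j)&=(\chi+\psi+j)t^{j+1}+\chi t^{j-1}(t^2+st)=(\psi+j)t^{j+1}+\chi st^j .
\end{align*}
Each agrees with $dD$. For $\rho_2$, use $D((\chi_0+\chi_1+1)t_0^j)=(\psi+j)t^j$ and $D(\chi_0+\chi_1+1)=1$.

Now put
\[f(z\otimes z')=z'\,D(z),\]
with $z'$ written in $\psi,s$. This is an equivariant chain map with $f(1)=1$. It satisfies $fe'=ef$, because $s\,(\rho_1w)=ws$ for all $w\in M_V$.

\para For this $f$ we have $\kappa=0$. Since $\kappa$ is invariant, we may evaluate it on chains that start at the vertex $00$. Only the five sets $B$ below can contribute to $\kappa=\sum c^V_B\,f(c'_{V\setminus B})$, and in each case the second factor vanishes at the end of the path.
\[\begin{array}{c|ccccc}
B&00&00,10&00,01&00,10,11&00,01,11\\\hline
\text{end }(\psi,\chi)&(0,0)&(1,0)&(0,1)&(1,1)&(1,1)\\
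f(c'_{V\setminus B})&(\psi+\chi)st&\chi s&\psi t&(\psi+1)\chi&\psi(\chi+1)
\end{array}\]
Thus $Y=(s^2t+st^2)^{-q}(J+L)$. Written out,
\[J(\alpha)(u)=\sum_{(I_g)}\ \prod_{g\in V}\alpha(u_{I_g})\sum_{v=0}^N\ \sum_{B\sqcup B'=A_v}
c^V_{A_0}\cdots c^V_{A_{v-1}}c^V_B\;f\big(c'_{B'}c'_{A_{v+1}}\cdots c'_{A_N}\big).\]
The outer sum is over quadruples of $n$-faces that cover $u$, and $B,B'$ are nonempty.

Put $\alpha_i=Sq^{q-i}\alpha$. By \eqref{h} we have $h\Theta(\alpha_i\otimes\alpha_j)=\sum_l\psi s^l\,\alpha_i\smallsmile_l\alpha_j$. Hence
\[L(\alpha)=\sum_{i<j}\ \sum_{l\geq0}s^l\,t^{j-i}(t^2+st)^i\ \alpha_i\smallsmile_l\alpha_j .\]

\subsection{A Brief Summary}

\para In the appendix we obtain each $\Gamma_\cR$ by applying a linear functional on $\widehat R_V$ to $\gamma Y-Y$, and we prove (i) of Theorem \ref{main} there. The functional does not depend on $n$. So (ii) follows from Theorem \ref{gen}.

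\para For (iii), let $M\to R$ be the projection given by evaluation on the $w_j$. It is the identity on $R$. We may therefore insert it in the first $p$ factors before $\bar h$, and in both factors of $M_V$ at the end. This expresses $\Gamma_\cR(\alpha)$ as a multilinear function of $\alpha^{\otimes V}$.

Let $k$ be the degree of $\cR$, so that $u$ has $n+k$ vertices. The coefficient of a tuple of faces is extracted from a sum of $O(n+k)$ products, each of $O(n+k)$ matrices. For fixed $p$, only degrees $O(n+k)$ of $M'$ and $M_V$ occur, and there these complexes have dimension $O((n+k)^p)$. The recursion for $f$ and the coefficient extraction also take polynomial time. Finally, there are $\binom{n+k}{k-1}^{p^2}$ tuples of faces, which for fixed $k$ is polynomial in $n$. This proves (iii).

\section{Postnikov Spectra}

We first extend the reduced powers to arbitrary cochains and to sums, using cones on the left. These commute with suspension, which is a cone on the right. Theorems \ref{all} and \ref{post} then follow.

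\subsection{Other Relations}

\para Let $F$ be one of the $P^i$ or $\beta P^i$, of degree $k$. The cochains on $\Delta^l*X$ that vanish on $\Delta^l$ form the complex $\Lambda_{[l]}\otimes\bN(X)$. For a cochain $w$ on $X$, the cochain $\theta w+dw$ is a cocycle on $\Delta^0*X$. Define $F^+(w)$ by
\[F(\theta w+dw)=(-1)^k\theta F^+(w)+F(dw).\]
For cocycles $\alpha,\alpha'$ on $X$, define $F^\natural(\alpha,\alpha')$ to be the coefficient of $\theta_0\theta_1\theta_2$ in
\[F\big(\theta_0\theta_1\alpha+\theta_1\theta_2\alpha'+\theta_0\theta_2(\alpha+\alpha')\big).\]
The argument of $F$ here is a cocycle on $\Delta^2*X$.

\begin{lem}\label{ext}
The operations $F^+$ and $F^\natural$ are stable, $F^+=F$ on cocycles, and
\[dF^+(w)=(-1)^kF(dw),\qquad dF^\natural(\alpha,\alpha')=F(\alpha)+F(\alpha')-F(\alpha+\alpha').\]
\end{lem}

\begin{proof}
Stability follows from that of $F$ and from $(\Delta^l*X)*\infty=\Delta^l*(X*\infty)$. Lemma \ref{prim} gives $F^+=F$ on cocycles. Applied twice, it shows that over the three edges of $\Delta^2$ the last displayed cochain restricts to
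\[\theta_0\theta_1F(\alpha),\qquad\theta_1\theta_2F(\alpha'),\qquad\theta_0\theta_2F(\alpha+\alpha').\]
The two identities now say that $F$ takes cocycles to cocycles on $\Delta^0*X$ and on $\Delta^2*X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Suppose $G_1,\dots,G_r$ are stable operations with cocycle values and $\sum\lambda_iG_i=dU$, with $U$ stable. Precomposing with a composite of reduced powers preserves such an identity. So does postcomposing with $F$. Indeed, $\sum\lambda_iFG_i$ differs from
\[F\Big(\sum\lambda_iG_i\Big)=(-1)^k\,dF^+(U)\]
by the coboundary of $\sum_{j<r}F^\natural(\lambda_1G_1+\dots+\lambda_jG_j,\ \lambda_{j+1}G_{j+1})$.

By Theorem \ref{main}, every Adem relation multiplied on both sides by monomials therefore has an explicit stable coboundary formula. Also $P^0=1$ on cocycles. These relations reduce $\cR$ to a combination of admissible monomials. That combination is zero, since admissible monomials form a basis of the Steenrod algebra \cite[Ch.~I, VI]{SE}. Add up the formulae for the steps of the reduction.
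\end{proof}

\subsection{Three-Stage Towers}

\para Suppose $k_1$ and $k_2$ are stable, and are cocycles whenever the preceding equations of Theorem \ref{post} hold. Define $E_n$ by those equations, with $\alpha,w,z$ of degrees $n$, $n+r_1$, $n+r_2$. Each stage is a pullback of a path fibration $d\colon N^j(\Delta^\bullet)\to Z^{j+1}(\Delta^\bullet)$, so $E_n$ is a Kan complex.

We use the loop space whose $N$-simplices are the $(N+1)$-simplices with trivial last face and last vertex. A cochain of positive degree on $\Delta^{N+1}$ that vanishes on the last face is uniquely a suspension. By stability, $\Sigma$ is then an isomorphism $E_n\cong\Omega E_{n+1}$. Moreover $k_1$ and $k_2$ are strict maps of $\Omega$-spectra, and they are the $k$-invariants of the result. To prove Theorem \ref{post}, it remains to realize the given $k$-invariants.

\para Let the homotopy groups be $\FF_p$-vector spaces, and choose bases. The first $k$-invariant is a matrix over the Steenrod algebra. Write its entries as combinations of composites to obtain $k_1$. The second restricts on the fiber to a matrix $B$, of degree $k$ say, with $Bk_1=0$ in the Steenrod algebra. Write the entries of $B$ as combinations of composites too, and let $B^+$ be obtained by replacing each $F$ by $F^+$. Then $dB^+(w)=(-1)^kB(dw)$.

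Lemma \ref{ext} and Theorem \ref{all} give an explicit stable $\Gamma$ with $d\Gamma(\alpha)=B(k_1(\alpha))$. Therefore
\[B^+(w)-(-1)^k\Gamma(\alpha)\]
is a stable cocycle on the first two stages, and it restricts to $B$ on the fiber. By the cohomology exact sequence, its class differs from the given $k$-invariant by a primary operation on $\alpha$. Adding that operation gives $k_2$.

\para For the sphere, let $p=2$, $r_1=1$ and $r_2=2$, and let $\alpha$ be an integral cocycle. Let $\bar\alpha$ and $\alpha^\flat$ be the mod 2 reductions of $\alpha$ and of $\lfloor\alpha/2\rfloor$. Both are stable functions of $\alpha$.

We claim that $Sq^1\bar\alpha=d\alpha^\flat$. On a simplex $u$, let $n_0$ and $n_1$ count the even and the odd $i$ for which $\alpha(\partial_iu)$ is odd. Steenrod's formula gives $Sq^1\bar\alpha(u)=\binom{n_0}2+\binom{n_1}2$. Since $d\alpha=0$, we have $n_1=n_0+2\,(d\lfloor\alpha/2\rfloor)(u)$. The claim follows from $\binom{n_0+2l}2\equiv\binom{n_0}2+l \pmod 2$.

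Let $\Gamma$ be the operation of Theorem \ref{main} for $Sq^2Sq^2+Sq^3Sq^1$, and put
\[k_1=Sq^2\bar\alpha,\qquad k_2=(Sq^2)^+w+(Sq^3)^+\alpha^\flat+\Gamma(\bar\alpha).\]
Both are stable, and $dk_2=0$ when $dw=k_1$. The first two stages form the 1-type $E'$ of the sphere spectrum $\mathbb S$. The cofiber of $\mathbb S\to E'$ has lowest homotopy group $\ZZ/2$ in degree 3. So $H^3(E';\FF_2)=\FF_2$, generated by the second $k$-invariant of $\mathbb S$. The class of $k_2$ is nonzero, since it restricts to $Sq^2$ on the fiber. It is therefore that $k$-invariant, and Theorem \ref{post} is proved.

\section{Combinatorial Appendix}

Here we extract the relations \eqref{A1} and \eqref{A2} from Theorem \ref{gen}. The series manipulations are classical \cite{BuM,Ste}. We carry them out because they are part of the definition of $\Gamma_\cR$.

\subsection{Four Identities}

\para Grade $\widehat R_V$ by $(\ZZ/(p-1))^2$, giving $s,\sigma$ weight $(1,0)$ and $t,\tau$ weight $(0,1)$. The part of weight zero is the exterior algebra on $\xi,\zeta$ over
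\[\mathcal O=\FF[x^{\pm1},y^{\pm1},(x-y)^{-1}].\]
Projection onto it commutes with $\gamma$. Write the weight zero part of $\gamma Y-Y$ as
\[Z_0+\xi Z_1+\zeta Z_2+\xi\zeta Z_3,\qquad Z_i\in\mathcal O\otimes\bN(X).\]
Put $\tilde y=\tilde t^{\,1-p}=y^p/(y-x)^{p-1}$, and
\[A_\epsilon=\sum_{i,j}(-x)^i(-\tilde y)^j\,\beta^\epsilon P^iP^j\alpha,\qquad
B_\epsilon=\sum_{i,j}(-x)^i(-\tilde y)^j\,\beta^\epsilon P^i\beta P^j\alpha .\]
In \eqref{S}, a term has weight zero exactly when its exponents of $s$ and of $\tilde t$ are both divisible by $p-1$. So the weight zero part of $S$ is
\[A_0-\xi A_1-\tilde\zeta(B_0-\xi B_1)
=A_0+\xi(\mu B_0-A_1)-\zeta\mu B_0-\xi\zeta\,\mu B_1,\qquad\mu=\frac y{y-x}.\]

\para We have $\mu^{-1}=1-x/y$ and $\gamma\mu=-(x/y)\mu$. Also $d$ anticommutes with $\xi$ and $\zeta$. Comparing coefficients in Theorem \ref{gen} gives
\begin{equation}\label{four}
\begin{aligned}
dZ_0&=A_0-\gamma A_0,\\
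d(Z_1+Z_2)&=A_1-\gamma A_1,\\
d\big((1-x/y)Z_2\big)&=B_0-(1-x/y)\,\gamma A_1-(x/y)\,\gamma B_0,\\
d\big(-(1-x/y)Z_3\big)&=B_1-(x/y)\,\gamma B_1 .
\end{aligned}
\end{equation}
For $p=2$ only the first identity is present, with $Z_0=\gamma Y-Y$.

\subsection{Extracting a Relation}

\para Grade $\mathcal O$ by total degree in $x,y$. Define $\ell=\ell_{a,b}\colon\mathcal O\to\FF$ to be zero outside degree $a+b$. In that degree put
\[\ell(G)=(-1)^{a+b}\,[x^a]\ (1-x)^{(p-1)b-1}\,G(x,1),\]
where $[x^a]$ is the coefficient in the Laurent expansion at $x=0$. Define
\begin{equation}\label{Gamma}
\Gamma_\cR=\begin{cases}
\ell(Z_0)&\text{for \eqref{A1} with }\epsilon=0,\\
\ell(Z_1+Z_2)&\text{for \eqref{A1} with }\epsilon=1,\\
\ell\big((1-x/y)Z_2\big)&\text{for \eqref{A2} with }\epsilon=0,\\
-\ell\big((1-x/y)Z_3\big)&\text{for \eqref{A2} with }\epsilon=1.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
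Let $i+j=a+b$, put $G=(-x)^i(-\tilde y)^j$, and put $l=a-i=j-b$. Then
\[\ell(G)=[x^l]\,(1-x)^{-(p-1)l-1}.\]
This is 0 for $l<0$ and 1 for $l=0$. For $l>0$ it is $\binom{pl}l=p\binom{pl-1}{l-1}$, which is 0 in $\FF$. Hence
\[\ell(A_\epsilon)=\beta^\epsilon P^aP^b\alpha,\qquad\ell(B_\epsilon)=\beta^\epsilon P^a\beta P^b\alpha .\]
On the other hand, $(\gamma G)(x,1)=(-1)^{a+b}x^{pj}(1-x)^{-(p-1)j}$. Therefore
\begin{align*}
\ell(\gamma G)&=(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj},\\
\ell\big((1-x/y)\,\gamma G\big)&=(-1)^{a+j}\binom{(p-1)(b-j)}{a-pj},\\
\ell\big((x/y)\,\gamma G\big)&=-(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj-1}.
\end{align*}
Applying $\ell$ to the four identities \eqref{four} now gives $d\,\Gamma_\cR(\alpha)=\cR(\alpha)$ in the four cases of \eqref{Gamma}.
\end{proof}

\end{document}
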